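# Exact stability threshold of a nematic spin vortex in an antiferromagnetic spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stability problem for the nematic spin vortex of a uniform two-dimensional spin-1 condensate in the easy-plane polar phase. For each quadratic Zeeman energy $q<0$ there is a single threshold for the interaction ratio $c_1/c_0$. Above it the vortex is orbitally stable under the full Gross-Pitaevskii equation, except possibly at the core transition itself, where we prove only linear stability. Below it the vortex is linearly and nonlinearly unstable to splitting. The threshold is exactly 1 for a normal core. For a polar core we give a variational formula and explicit bounds that are linear in $q$ at small $|q|$. The growth rate vanishes at the threshold with an essential singularity, whose exponent we determine.

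## I. Introduction

The easy-plane polar phase of an antiferromagnetic spin-1 condensate carries both superfluid and nematic order. Its elementary defects are half-quantum vortices (HQVs), which have been observed as the decay products of a mass vortex [1]. The nematic spin vortex (NSV), around which the director turns by $2\pi$ without mass flow, can also split into two HQVs.

Underwood, Baillie, Blakie and Takeuchi [2] studied the NSV in a uniform system. They found that its core fills with the $m=0$ component for $q>q_c\approx-0.2545\,c_0n_b$, where $n_b$ is the bulk density. From numerical Bogoliubov-de Gennes (BdG) spectra and simulations they identified a dynamically stable regime at small $|q|$. They estimated its boundary as $c_1n_b=|q|$ by a local counter-superflow argument.

Related states have been studied numerically in traps [3-5]. For a two-component system, Alama and Gao [6] showed that the sign of the intercomponent coupling controls the energetic stability of a compound vortex. Conjugating one component turns their static problem into that of the normal-core NSV, although the dynamics differ. The NSV profile equations also arise in the SO(5) model of superconductivity, where the core transition was analyzed in Ref. [7]. Stability of such profiles within *real* order parameters is known [8,9], and so is orbital stability of the scalar vortex [10]. These results do not cover the perturbations that magnetize and split a polar core.

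In this paper we prove that a single curve separates stability from instability, for the nonlinear as well as the linearized dynamics. We locate this curve exactly for the normal core and bracket it for the polar core. We also show that the instability is exponentially weak near the curve, and that it extends beyond the boundary estimated in Ref. [2]. No numerical input is used.

Section II sets up the model and states the result. Section III establishes the properties of the stationary vortex. Section IV treats the BdG problem and Sec. V the nonlinear evolution. Section VI compares the result with Ref. [2].

## II. Background theory

### A. Spin-1 Gross-Pitaevskii equation

Let $\mu_b=c_0n_b$. We measure density in units of $n_b$, length in $\hbar/\sqrt{2M\mu_b}$ and time in $\hbar/\mu_b$. The two parameters are
$$h=-q/\mu_b>0,\qquad \gamma=c_1/c_0>0 .$$
In the Cartesian spin basis, $\Psi:\mathbb R^2\to\mathbb C^3$ has spin density $F=2\,\mathrm{Re}\,\Psi\times\mathrm{Im}\,\Psi$ and energy density
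$$e(\Psi)=|\nabla\Psi|^2+\tfrac12(1-|\Psi|^2)^2+h|\Psi_z|^2+\tfrac\gamma2|F|^2 .$$
With $P_z$ the projector onto $e_z$, the Gross-Pitaevskii equation (GPE) is
$$i\partial_t\Psi=(-\Delta+|\Psi|^2-1+hP_z)\Psi+\gamma\big[|\Psi|^2\Psi-(\Psi\cdot\Psi)\bar\Psi\big].\tag{1}$$

In polar coordinates $(r,\phi)$ the NSV is the real field $U=f(r)e_r+g(r)e_z$. Writing $n=f^2+g^2$ and $V=1-n$, it satisfies
$$(-\Delta+r^{-2}-V)f=0,\qquad(-\Delta+h-V)g=0,\tag{2}$$
with $(f,g)\to(1,0)$ at infinity. Let $f_c$ be the scalar vortex profile, and let $-h_c$ be the lowest eigenvalue of $-\Delta+f_c^2-1$. For $h\ge h_c$ the core is normal, with $(f,g)=(f_c,0)$. For $h<h_c$ it is polar, with $g>0$. We denote the central density by $n_0=n(0)$.

### B. Perturbations of the vortex

Set $\Psi=U+w$ and $w=a+ib$, with $a,b$ real. Linearizing Eq. (1) gives the BdG equations
$$\partial_ta=L_\gamma b,\qquad\partial_tb=-L_+a,\tag{3}$$
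where
$$L_0=-\Delta-V+hP_z,\quad L_+=L_0+2UU^T,\quad L_\gamma=L_0+2\gamma(n-UU^T).$$
The corresponding quadratic forms are $Q_0$ and
$$Q_+(a)=Q_0(a)+2\|U\cdot a\|^2,\qquad Q_\gamma(b)=Q_0(b)+2\gamma G(b),\qquad G(b)=\|U\times b\|^2 .$$
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ norm and real inner product.

Following Ref. [10], we measure distant perturbations in a frame that winds with the vortex. Let $w_\perp=(w_x,w_y)$ and $v_\pm=e^{\mp i\phi}(w_x\pm iw_y)/\sqrt2$. Let $X$ be the space of $w\in H^1_{\rm loc}$ with finite norm
$$\|w\|_X^2=\int_{r<1}\!\big(|\nabla w_\perp|^2+|w_\perp|^2\big)+\int_{r>1}\!\big(|\nabla v_+|^2+|\nabla v_-|^2\big)+\int\!\big(|\nabla w_z|^2+h|w_z|^2\big).$$
With $\sigma=|\Psi|^2-n$, define
$$D(\Psi)^2=\|w\|_X^2+\|\sigma\|^2+\|F\|^2,\qquad d(\Psi)=\inf_T D(T\Psi).$$
The infimum runs over translations, global phase changes and spin rotations about $z$.

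### C. Main result

**Theorem.** *For every $h>0$ the number*
$$\gamma_*(h)=\sup_b\frac{-Q_0(b)}{2G(b)}\tag{4}$$
*lies in $(0,1]$. The supremum is over smooth, compactly supported real fields with $G(b)>0$. This number has the following properties.*

**(a) Stability.** *For $\gamma\ge\gamma_*$ the forms $Q_+$ and $Q_\gamma$ are nonnegative, and no $H^1$ solution of Eq. (3) grows exponentially. If $\gamma>\gamma_*$ and $h\ne h_c$, every solution of Eq. (1) with $\|w(0)\|_{H^1}$ small satisfies*
$$\sup_t d(\Psi(t))\le C\|w(0)\|_{H^1}.$$

**(b) Instability.** *For $\gamma<\gamma_*$ there is a normalizable BdG mode with purely imaginary energy $i\lambda\mu_b$, $\lambda>0$, and angular momentum $\pm1$. No mode grows faster, and no other angular momentum is unstable. There is $\varepsilon_0>0$ such that arbitrarily small perturbations evolve under Eq. (1) to states with $d(\Psi)\ge\|F_z\|\ge\varepsilon_0$.*

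**(c) Location.** *For $h\ge h_c$ we have $\gamma_*=1$. For $h<h_c$ we have $\gamma_*<1$, with $\gamma_*\to1$ as $h\uparrow h_c$, and*
$$\frac h2<\frac{h}{1+n_0}<\gamma_*\le\frac{9h}{4n_0},\qquad n_0\ge1-\frac{16h}3 .\tag{5}$$

**(d) Onset.** *As $\gamma\uparrow\gamma_*$,*
$$\lambda=\exp\Big[-\frac{\Lambda+o(1)}{\gamma_*-\gamma}\Big],\qquad\Lambda=\frac{\gamma_*}{G_*},\tag{6}$$
*where $G_*>0$ is defined in Eq. (16). For the normal core, $\Lambda^{-1}=\int_0^\infty f_c^2f_c'^2\,r\,dr$.*

## III. Stationary NSV solutions

### A. Existence, uniqueness and dependence on $q$

We use the following result of Ignat and Nguyen (Theorems 2.1 and 2.4 of Ref. [8], rescaled). On each disc of radius $\rho$, the radial energy with $(f,g)(\rho)=(1,0)$ has a minimizer solving Eq. (2), with
$$f>0,\quad f'>0,\quad g\ge0,\quad g'\le0,\quad n\le1 .$$

For a radial function $u$ put $\ell[u]=\int(u'^2-Vu^2)\,r\,dr$. Positivity of $f$ and minimality in $g$ give
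$$\ell[u]\ge-\int\frac{u^2}{r^2}\,r\,dr,\qquad\ell[u]\ge-h\int u^2\,r\,dr.\tag{7}$$

Let $\rho\to\infty$ along a subsequence. Elliptic estimates give a monotone solution on the whole plane that satisfies (7). The first inequality forces $V(\infty)=0$. Equation (2) then gives $g(\infty)=0$ and $f(\infty)=1$.

Standard comparison at infinity shows that $g$ decays exponentially, that $V=r^{-2}+O(r^{-4})$, and that $f'=O(r^{-3})$. Moreover
$$\big[r^2(f'^2+g'^2)-f^2-r^2W\big]'=-2rW,\qquad W=\tfrac12V^2+hg^2 .$$
Hence $\int W\,d^2x=\pi$, and so $\|g\|^2\le\pi/h$.

Let $U,\tilde U$ be two such solutions, at $h$ and $\tilde h$, and set $u=\tilde U-U\in H^1$. Their equations and (7) give
$$0\le Q_0(u)+\tilde Q_0(u)=-\|\tilde n-n\|^2+(h-\tilde h)\big(\|\tilde g\|^2-\|g\|^2\big).$$
For $h=\tilde h$ this forces $\tilde n=n$, and then $\tilde U=U$. The solution is therefore unique. It equals $(f_c,0)$ exactly when that pair obeys (7), that is, when $h\ge h_c$.

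The same inequality shows that $n$ depends continuously on $h$ in $L^2$. Uniform gradient bounds upgrade this to uniform continuity in $L^\infty$ on compact $h$-intervals. Finally, the strong maximum principle for the differentiated equations gives $f'>0$, and $g'<0$ when $g>0$.

### B. The density increases outwards

**Lemma 1.** *For every $h>0$ we have $n'>0$ on $(0,\infty)$. In particular $n_0\le n<1$.*

*Proof.* Differentiate $\frac12\Delta n=|\nabla U|^2-Vn+hg^2$ and use Eq. (2). The result is
$$H_h\,n'=\frac4r\Big[g'^2+\Big(f'-\frac fr\Big)^2\Big]-8hgg'=:S,\qquad H_h=-\Delta+r^{-2}+6n-4 .$$
The source $S$ is nonnegative and not identically zero.

The bottom $\tau(h)$ of the radial spectrum of $H_h$ is continuous in $h$, and the essential spectrum starts at 2. If $\tau\le0$, there is a positive ground state $\varphi$, and
$$\tau\langle\varphi,n'\rangle=\langle\varphi,S\rangle>0 .$$
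Thus $\tau$ never vanishes. At $h_c$ we have $n'=2f_cf_c'>0$, so $\tau(h_c)>0$. It follows that $\tau>0$ for all $h$, and $n'=H_h^{-1}S>0$. ∎

### C. Filling of the polar core

**Lemma 2.** *$n_0\ge1-16h/3$.*

*Proof.* Suppose first that $h<\min(h_c,3/16)$. With $x=\sqrt{2h}\,r$ define
$$\bar f=\tanh x,\qquad\bar g=(1-16h/3)^{1/2}\operatorname{sech}x,\qquad\bar V=1-\bar f^2-\bar g^2=\tfrac{16h}3\operatorname{sech}^2x .$$
We claim that
$$(-\Delta+r^{-2}-\bar V)\bar f\ge0,\qquad(-\Delta+h-\bar V)\bar g\le0.\tag{8}$$

The first inequality is equivalent to $\cosh^2x-x\coth x\ge2x^2/3$. This follows from $\cosh^2x\ge1+x^2$ and $x\coth x\le1+x^2/3$.

The second is equivalent to $\frac12+\frac23\operatorname{sech}^2x\ge(\tanh x)/x$. With $y=2x$ it reads $\frac{11}3y+y\cosh y-4\sinh y\ge0$. Divide by $y$, expand in $s=y^2$ and drop the remaining terms, which are positive. Since $s^3\ge108s-432$, what is left satisfies
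$$\frac23-\frac s6+\frac{s^2}{120}+\frac{s^3}{1680}\ \ge\ \frac{43}{105}-\frac{43s}{420}+\frac{s^2}{120}>0 .$$
The last quadratic has negative discriminant, which proves (8).

Put $p=f^2-\bar f^2$ and $m=\bar g^2-g^2$, so that $V-\bar V=m-p$. Both $p$ and $m$ are negative for large $r$. Indeed $1-f\sim1/(2r^2)$, and $(-\Delta+h)g\ge0$ implies $g\ge cK_0(\sqrt h\,r)$ for $r\ge1$.

We now use the Picone identity, as in Ref. [11]:
$$\int_{u>v}\Big(\frac{\Delta v}v-\frac{\Delta u}u\Big)(u^2-v^2)=\int_{u>v}(u^2+v^2)\Big|\nabla\ln\frac uv\Big|^2 .$$
Apply it to $(u,v)=(f,\bar f)$ and to $(\bar g,g)$, and add. By Eqs. (2) and (8), the sum of the left sides is at most
$$\int(m-p)(p_+-m_+)\le0 .$$
So $\bar g/g$ is locally constant on the bounded open set $\{m>0\}$. It equals 1 on the boundary, so the set is empty. Hence $n_0=g(0)^2\ge1-16h/3$.

Since $n_0\to0$ as $h\uparrow h_c$, this also shows $h_c\ge3/16$. For $h\ge3/16$ the lemma is trivial. ∎

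## IV. Linear stability of the NSV

### A. Quadratic forms and angular momentum

Writing $Q_0$ in terms of $v_\pm$ gives
$$Q_0(w)=\|w\|_X^2+K(w)+J(w),\tag{9}$$
where
$$K=-\int_{r<1}(1+V)|w_\perp|^2+\int_{r>1}(r^{-2}-V)|w_\perp|^2-\int V|w_z|^2,$$
$$J=\sum_\pm\pm2\int_1^\infty\frac{dr}r\oint\mathrm{Im}(\bar v_\pm\partial_\phi v_\pm)\,d\phi .$$
The form $J$ is bounded on $X$. Hardy's inequality $\int_{r>2}|w|^2/(r\ln r)^2\le C\|w\|_X^2$ shows that $K$ is weakly continuous. With logarithmic cutoffs it also shows that compactly supported fields are dense.

Let $X_+$ be the space of real $a\in X$ with $U\cdot a\in L^2$. Let $X_-$ be the space of real $b\in X$ with $U\times b\in L^2$. Both carry their natural norms. For real $w$ with cylindrical components $w_r,w_\phi$,
$$J=4\int_{r>1}r^{-2}w_r\,\partial_\phi w_\phi=-4\int_{r>1}r^{-2}w_\phi\,\partial_\phi w_r .$$
On $X_+$ the component $w_r$ is square integrable, and on $X_-$ the component $w_\phi$ is. In both cases the part of $J$ from $r>\rho$ is $O(1/\rho)$ times the squared norm, so $J$ is weakly continuous.

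Each of $Q_+$ and $Q_\gamma$ is therefore an equivalent squared norm plus a compact form. We use the following standard consequence repeatedly. *If such a form is nonnegative, it is coercive on every closed complement of its kernel.*

The forms decouple in the angular momentum $\eta$ relative to the condensate. For $\eta\ge1$ it suffices to consider
$$w=\alpha(r)\cos\eta\phi\;e_r-\beta(r)\sin\eta\phi\;e_\phi+\zeta(r)\cos\eta\phi\;e_z,$$
since the other real sector is a rotated copy. Within a sector we write $w=(\alpha,\beta,\zeta)$, let $\int$ mean $\int_0^\infty\cdots r\,dr$, and drop the common angular factor. With $A=(\alpha+\beta)/2$ and $B=(\alpha-\beta)/2$,
$$Q_0=2\ell[A]+2\ell[B]+\ell[\zeta]+\int\Big[\frac{2(\eta-1)^2A^2+2(\eta+1)^2B^2+\eta^2\zeta^2}{r^2}+h\zeta^2\Big].\tag{10}$$

The ground-state identities below hold for smooth fields supported away from $0$ and $\infty$. By density and Fatou's lemma they persist as lower bounds.

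**Sectors $\eta\ge2$.** Inequality (7) gives $Q_0\ge0$. Equality for a nonzero field requires $\eta=2$ and $A\propto f$. This is excluded because $f/r\notin L^2$.

**Sector $\eta=0$.** For radial cylindrical components $(\alpha,\beta,\zeta)$,
$$Q_0=\int f^2\big[(\alpha/f)'^2+(\beta/f)'^2\big]+\ell[\zeta]+h\int\zeta^2\ \ge0 .$$
The $\zeta$ part equals $\int g^2(\zeta/g)'^2$ for $h<h_c$, and is at least $(h-h_c)\int\zeta^2$ otherwise. So in this sector the kernel of $Q_\gamma$ is spanned by $U$. For $h\ne h_c$ the kernel of $Q_+$ is spanned by $e_z\times U$.

**Sector $\eta=1$.** Denote the corresponding subspaces of $X_\pm$ by $\mathcal H_\pm$. Their norms control $\|w/(1+r)\|$ and $\|\nabla w\|$. Here
$$Q_+=Q_0+2\int(f\alpha+g\zeta)^2,\qquad G=\int\big[n\beta^2+(g\alpha-f\zeta)^2\big].$$
The translation mode $\psi=\partial_xU=(f',f/r,g')$ solves $L_+\psi=0$. As in Refs. [8,9], put $a=(f'u_1,\,fu_2/r,\,g'u_3)$. Then
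$$Q_+=\int\Big[f'^2u_1'^2+\frac{f^2}{r^2}u_2'^2+g'^2u_3'^2+\frac{2ff'}{r^3}(u_1-u_2)^2+2ff'g|g'|(u_1-u_3)^2\Big].$$
For a normal core, $\zeta$ decouples instead and contributes at least $h\int\zeta^2$. In either case $Q_+\ge0$, with kernel spanned by $\psi$.

Thus $Q_+\ge0$ on all of $X_+$. For $h\ne h_c$ its kernel is spanned by $\partial_xU$, $\partial_yU$ and $e_z\times U$. The only form that can be negative is $Q_\gamma$ in the sector $\eta=1$. There, Eqs. (7) and (10) also give
$$Q_0(b)>0\quad\text{if }b\neq0\text{ and either }\alpha\equiv0\text{ or }\beta\equiv0.\tag{11}$$
Consequently $\gamma_*$ is the least $\gamma$ for which $Q_\gamma\ge0$ on $\mathcal H_-$.

### B. Stability phase diagram

We now prove part (c).

**Comparison with $\gamma=1$.** Exchanging $\alpha$ and $\beta$ gives
$$Q_1(\alpha,\beta,\zeta)=Q_+(\beta,\alpha,0)+Q_0(0,0,\zeta)+2\int\big[g^2\beta^2+(g\alpha-f\zeta)^2\big]\ge0 .$$
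Hence $\gamma_*\le1$. For a normal core,
$$Q_\gamma(f/r,f',0)=-2(1-\gamma)\int f^2f'^2,$$
so $\gamma_*=1$. For a polar core, $Q_1$ has trivial kernel and is therefore coercive, so $\gamma_*<1$.

Now fix $\gamma<1$. At $h_c$ there is a compactly supported field $(\alpha,\beta,0)$ with $Q_\gamma<0$. It remains negative for nearby $h$, because $n$ varies continuously and $g^2\le n_0\to0$. Hence $\gamma_*\to1$ as $h\uparrow h_c$.

**Lower bound.** Take $b=g\,e_x=(g,g,0)$. Then
$$Q_0(b)=-2h\int g^2,\qquad G(b)=\int g^2(n+g^2)<(1+n_0)\int g^2 .$$
Thus $\gamma_*>h/(1+n_0)$.

**Upper bound.** Put $\Gamma=\gamma n_0$. Use Lemma 1 and apply (7) to $B$ and $\zeta$. Minimizing pointwise over $B$ then gives
$$\tfrac12Q_\gamma\ge\ell[A]+\int\Big[\frac{3B^2}{r^2}+\Gamma(A-B)^2\Big]\ge\ell[A]+\int\frac{3\Gamma}{3+\Gamma r^2}A^2.\tag{12}$$

For any smooth $\vartheta(r)$ we have the localization formula
$$\ell[A]=\ell[A\cos\vartheta]+\ell[A\sin\vartheta]-\int\vartheta'^2A^2 .$$
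Apply the second inequality of (7) to the first term, and the first inequality to the second term. Choose $\tan^2\vartheta=s=hr^2/2$. Then
$$\ell[A]\ge-\int\Big(h\cos^2\vartheta+\frac{\sin^2\vartheta}{r^2}+\vartheta'^2\Big)A^2=-\int\frac{h(4+3s)}{2(1+s)^2}A^2.\tag{13}$$

For $\Gamma=9h/4$ the potential in (12) is $9h/(4+6s)$. It exceeds the one in (13), because
$$18(1+s)^2-(4+3s)(4+6s)=2 .$$
Hence $\gamma_*\le9h/(4n_0)$. Together with Lemma 2, this proves (c).

### C. Zero energy mode at the threshold

Coercivity is an open condition in $\gamma$, so $Q_{\gamma_*}$ has a nontrivial kernel in $\mathcal H_-$. By (11), $G>0$ on this kernel. Hence $Q_\gamma$ is coercive on $\mathcal H_-$ for every $\gamma>\gamma_*$.

A kernel element solves
$$\begin{aligned}(-\Delta-V+2r^{-2}+2\gamma_*g^2)\,\alpha&=2r^{-2}\beta+2\gamma_*fg\,\zeta,\\(-\Delta-V+2r^{-2}+2\gamma_*n)\,\beta&=2r^{-2}\alpha,\\(-\Delta-V+r^{-2}+h+2\gamma_*f^2)\,\zeta&=2\gamma_*fg\,\alpha .\end{aligned}\tag{14}$$
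All cross terms in $Q_{\gamma_*}$ have nonpositive coefficients, so $(|\alpha|,|\beta|,|\zeta|)$ is also in the kernel. By (11) and the strong maximum principle, $\alpha$ never vanishes. The kernel is therefore spanned by a single field $b_*$, with $\alpha_*,\beta_*>0$ and $\zeta_*\ge0$.

Membership in $\mathcal H_-$ implies $b_*\to0$ at infinity. Comparison in the last two equations of (14) shows that $\beta_*=O(r^{-2})$ and that $\zeta_*$ decays exponentially. The first equation becomes $(-\Delta+r^{-2})\alpha_*=O(r^{-4})$. Hence
$$\alpha_*=\kappa/r+O(r^{-2}),\qquad\alpha_*'=-\kappa/r^2+O(r^{-3}),\qquad\beta_*=O(r^{-3}).$$

For large $r$, $\alpha_*$ is a positive supersolution of $-\Delta+r^{-2}+Cr^{-4}$, while $r^{-1}+r^{-2}$ is a subsolution. Thus $\kappa>0$, and we normalize $\kappa=1$.

Let $x$ be the Cartesian coordinate. The field $xU=(rf,0,rg)$ satisfies $L_\gamma(xU)=-2\psi$. Green's identity for $xU$ and $b_*$ has boundary term $-2\kappa$, which gives
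$$\langle b_*,\psi\rangle=1.\tag{15}$$
We define
$$G_*=G(b_*)=\int\big[n\beta_*^2+(g\alpha_*-f\zeta_*)^2\big].\tag{16}$$
For the normal core, $b_*=(f_c/r,f_c',0)$, so $G_*=\int f_c^2f_c'^2$.

### D. The unstable mode

Let $\gamma<\gamma_*$. We use a variational principle for the growth rate, of the kind familiar from magnetohydrodynamics [12]. Define
$$\|b\|_*=\sup\{\langle a,b\rangle:\ a\text{ compactly supported},\ Q_+(a)\le1\},$$
$$\lambda^2=\sup_{0<\|b\|_*<\infty}\frac{-Q_\gamma(b)}{\|b\|_*^2},\qquad b\in\mathcal H_-.\tag{17}$$
Coercivity of $Q_+$ modulo $\psi$ implies, for $\rho\ge1$,
$$\|b\|_*\le C\rho\,\|b\|\quad\text{if }\operatorname{supp}b\subset\{r\le2\rho\}\text{ and }\langle b,\psi\rangle=0.\tag{18}$$

The orthogonality condition costs arbitrarily little energy, because $\psi\notin L^2$. To see this, let $\chi_\rho=\chi(r/\rho)$ be a smooth cutoff, equal to 1 for $r\le\rho$ and 0 for $r\ge2\rho$. Set
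$$k_\rho=\big(0,\ (1-\chi_1)\chi_\rho/r,\ 0\big).$$
The asymptotics of $U$ give, uniformly for large $\rho$ and $b\in\mathcal H_-$,
$$\langle k_\rho,\psi\rangle=\ln\rho+O(1),\qquad Q_\gamma(k_\rho)=2\gamma\ln\rho+O(1),$$
$$Q_\gamma(k_\rho,b)=2\gamma\langle\chi_\rho\psi,b\rangle+O(\|b\|_{X_-}).\tag{19}$$
Also $\|k_\rho\|_{X_-}^2=O(\ln\rho)$.

Take a compactly supported $b_0$ with $Q_\gamma(b_0)<0$. Subtracting a multiple of $k_\rho$ of size $O(1/\ln\rho)$ makes it orthogonal to $\psi$. The correction tends to zero in $X_-$ as $\rho\to\infty$. By (18), the supremum in (17) is positive.

The norm $\|\cdot\|_*$ is weakly lower semicontinuous and vanishes only at zero. The usual compactness argument therefore bounds the compact part of $Q_\gamma$ by $\varepsilon\|b\|_{X_-}^2+C_\varepsilon\|b\|_*^2$, for any $\varepsilon>0$. So $\lambda<\infty$, and maximizing sequences with $\|b\|_*=1$ are bounded. A weak limit $b$ is a maximizer.

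The Riesz theorem on $\mathcal H_+/\mathbb R\psi$ gives $a_0\in\mathcal H_+$ with $L_+a_0=b$. Vary (17) along compactly supported fields orthogonal to $\psi$. This yields
$$L_\gamma b+\lambda^2a_0=c\,\psi$$
for some constant $c$. We absorb the right side into $a_0$, using $L_+\psi=0$. With $a=-\lambda a_0$, the field $e^{\lambda t}(a+ib)$ then solves Eq. (3).

It remains to check normalizability. Since $Q_+(u)\le C\|u\|_{H^1}^2$, finiteness of $\|b\|_*$ gives $b\in H^{-1}(\mathbb R^2)$. Together with $\nabla b\in L^2$, this gives $b\in H^1$. Then $a=L_\gamma b/\lambda\in H^{-1}$ and $\nabla a\in L^2$, so $a\in H^1$. Elliptic regularity puts both fields in every $H^k$.

By (11), $\beta\not\equiv0$. The mode therefore carries the magnetization dipole $F_z=-2f\beta\sin\phi$ that signals splitting.

### E. Growth rate near the threshold

We now prove part (d). Put $\delta=\gamma_*-\gamma\downarrow0$, so that $Q_\gamma=Q_{\gamma_*}-2\delta G$. Fix $\varepsilon\in(0,1)$.

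**Lower bound on $\lambda$.** Choose $\ln\rho=(1+\varepsilon)\Lambda/\delta$. Take $b=\chi_\rho b_*-\nu k_\rho$, with $\nu$ chosen so that $\langle b,\psi\rangle=0$. Equations (15) and (19) give $\nu=(1+o(1))/\ln\rho$.

We have $\|(1-\chi_\rho)b_*\|_{X_-}=O(1/\rho)$ and $Q_\gamma(b_*,k_\rho)=-2\delta G(b_*,k_\rho)=O(\delta)$. Therefore
$$Q_\gamma(b)=-2\delta G_*+\frac{2\gamma_*}{\ln\rho}+o(\delta)=-\frac{2\varepsilon G_*}{1+\varepsilon}\,\delta+o(\delta).$$
By (18), $\|b\|_*^2\le C\rho^2\ln\rho$. Equation (17) now gives
$$\limsup\,\delta\ln(1/\lambda)\le(1+\varepsilon)\Lambda .$$

**Upper bound on $\lambda$.** Choose $\ln\rho=(1-\varepsilon)\Lambda/\delta$. Since $Q_+(\chi_\rho\psi)=\int\chi_\rho'^2|\psi|^2\le C/\rho^2$, every $b$ satisfies
$$\langle\chi_\rho\psi,b\rangle^2\le C\rho^{-2}\|b\|_*^2.\tag{20}$$

Write $b=sb_*+b^\perp$ with $G(b_*,b^\perp)=0$. Then
$$Q_\gamma(b)=-2\delta G_*s^2+Q_\gamma(b^\perp).$$
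On this hyperplane $Q_\gamma$ is coercive, uniformly for small $\delta$. The component of $k_\rho$ along $b_*$ is $O(1)$. Hence (19) and the Cauchy-Schwarz inequality give
$$\langle\chi_\rho\psi,b^\perp\rangle^2\le R\,Q_\gamma(b^\perp),\qquad R=(1+o(1))\frac{\ln\rho}{2\gamma_*}.$$

By (15), $\langle\chi_\rho\psi,b_*\rangle=1+o(1)$. Minimizing over the value of $\langle\chi_\rho\psi,b^\perp\rangle$, we obtain
$$Q_\gamma(b)+\langle\chi_\rho\psi,b\rangle^2\ge s^2\Big[\frac{1+o(1)}{R+1}-2\delta G_*\Big]=2\delta G_*s^2\Big[\frac{1+o(1)}{1-\varepsilon}-1\Big]\ge0 .$$
Equations (17) and (20) then give $\lambda\le C/\rho$. Hence $\liminf\delta\ln(1/\lambda)\ge(1-\varepsilon)\Lambda$. Letting $\varepsilon\to0$ proves (6).

### F. Bound on the linear evolution

Set $\lambda=0$ when $\gamma\ge\gamma_*$.

**Lemma 3.** *For every $\lambda'>\lambda$, solutions of Eq. (3) satisfy $\|w(t)\|_{H^k}\le Ce^{\lambda't}\|w(0)\|_{H^k}$ for $t\ge0$ and $k=1,3$.*

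*Proof.* Define $\|\cdot\|_*$ as before, now including all sectors. For real $y\in H^1$ we have $Q_\gamma(y)\ge-\lambda^2\|y\|_*^2$. Since $V\le1$, interpolation also gives
$$Q_\gamma(y)\ge\tfrac12\|y\|_{H^1}^2-2\|y\|_{H^{-1}}^2,$$
and $\|y\|_{H^{-1}}\le C\|y\|_*$. A convex combination of the two bounds gives, for some $\varepsilon>0$,
$$Q_\gamma(y)\ge\varepsilon\|y\|_{H^1}^2-\lambda'^2\|y\|_*^2 .$$

Take $y=b(t)-b(0)=-\int_0^tL_+a\,dt'$. Then
$$\|y\|_*\le I(t):=\int_0^tQ_+(a)^{1/2}\,dt' .$$
Conservation of $Q_+(a)+Q_\gamma(b)$ yields
$$\dot I^2+\tfrac\varepsilon2\|y\|_{H^1}^2\le C\|w(0)\|_{H^1}^2+\lambda'^2I^2 .$$
Gronwall's inequality bounds $I$, $Q_+(a)^{1/2}$ and $\|b\|_{H^1}$ by $Ce^{\lambda't}\|w(0)\|_{H^1}$. The equation $\partial_ta=L_\gamma b$ bounds $\|a\|_{H^{-1}}$ in the same way, and hence $\|a\|_{H^1}$. Applying the result to $\partial_tw$ gives the case $k=3$. ∎

In the sectors with $\eta\ne1$ the same proof applies with $\lambda=0$. This completes the linear statements in (a) and (b).

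## V. Nonlinear dynamics

For $w\in H^1$, the energy relative to the vortex is exactly
$$\mathcal E(\Psi)=Q_0(w)+\tfrac12\|\sigma\|^2+\tfrac\gamma2\|F\|^2.\tag{21}$$
The equation for $w$ is a subcritical Schrödinger equation with smooth bounded coefficients. It is locally well posed in $H^1$ and conserves $\mathcal E$. Solutions are global, since
$$\tfrac d{dt}\|w\|^2\le C\|w\|\,(\|\sigma\|+\|F\|),\qquad Q_0(w)\ge\|\nabla w\|^2-\|w\|^2 .$$

### A. Splitting below the threshold

We follow the standard passage from linear to nonlinear instability [13]. Let $w_u$ be the unstable mode and take $w(0)=\varepsilon w_u$. For $\|w\|_{H^3}\le1$, the nonlinear terms are $O(\|w\|_{H^3}^2)$ in $H^3$.

Apply Lemma 3 with $\lambda<\lambda'<2\lambda$. Duhamel's formula and continuity in time give
$$\|w(t)-\varepsilon e^{\lambda t}w_u\|_{H^3}\le C(\varepsilon e^{\lambda t})^2 .$$
This holds as long as $\varepsilon e^{\lambda t}\le\varepsilon_1$, where $\varepsilon_1$ is small and independent of $\varepsilon$. At the time when $\varepsilon e^{\lambda t}=\varepsilon_1$,
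$$F_z=-2\varepsilon_1f\beta\sin\phi+O(\varepsilon_1^2)\quad\text{in }L^2 .$$
Since $\beta\not\equiv0$, this proves (b).

### B. Orbital stability above the threshold

Let $\gamma>\gamma_*$ and $h\ne h_c$. Equations (9) and (21) define $\mathcal E$ whenever $D(\Psi)<\infty$, and $\mathcal E\le CD^2$. The argument adapts the scalar strategy of Ref. [10].

**Step 1: symmetries.** Put $z_\pm=f/\sqrt2+v_\pm$. Phase changes and spin rotations multiply $z_\pm$ by constants. A translation by $x_0$ shifts $z_\pm$ and multiplies it by a phase whose gradient is $O(|x_0|/r^2)$ at large $r$.

Let $s\in\mathbb R^4$ parametrize these symmetries. Hardy's inequality gives
$$D(T_s\Psi)\le C\,(D(\Psi)+|s|),\qquad|s|\le1.\tag{22}$$

Integration by parts gives
$$\mathcal E(\Psi)=\lim_{\rho\to\infty}\int\chi_\rho\,[e(\Psi)-e(U)] .$$
The cutoff error vanishes in the limit because $\partial_rU=O(r^{-3})$. The energy of $\Psi$ in an annulus $r\sim\rho$ is $O(\ln\rho)$. A fixed translation of $\chi_\rho$ therefore changes $\int\chi_\rho e(\Psi)$ by $O(\rho^{-1}\ln\rho)$. Hence $\mathcal E(T\Psi)=\mathcal E(\Psi)$.

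**Step 2: the far field.** Let $J_\rho$ be the part of $J$ coming from $r>\rho\ge2$. We claim that, for small $D$,
$$|J_\rho(w)|\le CD^2/\rho.\tag{23}$$

Fix a sign and drop the subscript. We have $2|z|^2-f^2=\sigma\pm F_z-(|\Psi_z|^2-g^2)$, and this has $L^2$ norm $O(D)$.

Let $\tilde v$ be the average of $v$ over unit discs, and put $\tilde z=f/\sqrt2+\tilde v$. On $r>2$, Poincaré's inequality gives
$$\|v-\tilde v\|+\|\nabla\tilde v\|+\|\nabla\tilde v\|_{L^\infty}+\big\||\tilde z|-f/\sqrt2\big\|\le CD .$$
The function $|\tilde z|-f/\sqrt2$ is Lipschitz and small in $L^2$, so it is uniformly small. Thus $\tilde z$ is bounded, and bounded away from zero. Its winding number is zero, because $\tilde v$ is small on $r=2$.

We may therefore write $\tilde z=|\tilde z|e^{i\theta}$ with $\theta$ single valued. On each circle,
$$\oint\mathrm{Im}(\bar v\,\partial_\phi v)=\oint\big(|\tilde z|^2-\tfrac12f^2\big)\partial_\phi\theta+\oint\mathrm{Im}\big[\overline{(v-\tilde v)}\,\partial_\phi(v+\tilde v)\big].$$
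Now $|\partial_\phi\theta|\le Cr|\nabla\tilde v|$ and $|\partial_\phi v|\le r|\nabla v|$. The Cauchy-Schwarz inequality gives (23).

**Step 3: coercivity.** By Sec. IV, the kernel of $Q_+(a)+Q_\gamma(b)$ is spanned by $\partial_xU$, $\partial_yU$, $e_z\times U$ and $iU$. Choose smooth compactly supported fields $\xi_1,\dots,\xi_4$ dual to these. We claim that
$$\mathcal E\ge cD^2\quad\text{if }D\text{ is small and }\langle w,\xi_k\rangle=0\text{ for all }k.\tag{24}$$

Suppose not. Then there are fields $w_j$ obeying these conditions, with $D_j\to0$ and $\limsup\mathcal E_j/D_j^2\le0$. Along a subsequence, $u_j=w_j/D_j$ converges weakly in $X$ to some $u=a+ib$. Local compactness identifies the weak $L^2$ limits
$$\sigma_j/D_j\rightharpoonup2U\cdot a,\qquad F_j/D_j\rightharpoonup2U\times b .$$
In particular $a\in X_+$ and $b\in X_-$.

We have $K(u_j)\to K(u)$. Local compactness and (23) also give $J(u_j)\to J(u)$. Lower semicontinuity of the remaining terms of (21) yields
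$$Q_+(a)+Q_\gamma(b)\le0 .$$
So $u$ lies in the kernel, and the orthogonality conditions force $u=0$. But then $K(u_j)+J(u_j)\to0$, and
$$\liminf\mathcal E_j/D_j^2\ge\tfrac12\min(1,\gamma)>0 .$$
This contradiction proves (24).

**Step 4: conclusion.** Consider the map $s\mapsto(\langle T_s\Psi-U,\xi_k\rangle)_{k}$. It is smooth, because the symmetry can be moved onto $\xi_k$. At $s=0$ its value is $O(D)$ and its Jacobian is $\mathbb 1+O(D)$. It therefore has a zero with $|s|\le CD$.

By (22), (24) and the invariance of $\mathcal E$, there is $\delta_1>0$ such that
$$d(\Psi)<\delta_1\quad\Longrightarrow\quad c\,d(\Psi)^2\le\mathcal E(\Psi).$$

The function $t\mapsto d(\Psi(t))$ is continuous. Indeed, $w(t)$ is continuous in $H^1$, and $\|Tu\|_X\le C\|u\|_{H^1}$ uniformly in $T$. The $L^2$ increments of $|\Psi|^2$ and $F$ do not depend on $T$.

Finally, $\mathcal E$ is conserved and is at most $C\|w(0)\|_{H^1}^2$. For small initial data $d$ can therefore never reach $\delta_1$, and $d(\Psi(t))\le C\|w(0)\|_{H^1}$ for all $t$. This proves (a) and completes the proof of the theorem. ∎

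## VI. Discussion and conclusions

We have shown that a single threshold governs the energetic, linear and nonlinear stability of the NSV. For $c_1<c_0$, the bounds (5) give two explicit regions:
$$\text{stable if }\ \frac{|q|}{\mu_b}<\frac{12c_1}{27c_0+64c_1},\qquad\text{unstable if }\ |q|\ge2c_1n_b .$$
The first establishes the existence of the stable regime reported in Ref. [2], and strengthens it to nonlinear stability for all time.

The theorem also revises the phase diagram of the infinite system. The counter-superflow estimate $\gamma=h$ has the correct scaling, since $\gamma_*/h$ lies between $1/2$ and $9/4+O(h)$. It fails near the core transition, where $\gamma_*\to1$ although $h_c\approx0.25$. Likewise, the trapped simulations of Ref. [2] at $\gamma=0.05$ suggest that the splitting time diverges near $h=0.1$. By (5), the infinite system is strictly unstable at that point.

Equation (6) suggests why such instabilities are hard to detect. The momentum of a spin vortex is tied to the separation of its component vortices [14]. Its inertia grows logarithmically out to the distance that spin waves travel in one growth time, which is of order $1/\lambda$. We therefore expect a system of radius $\rho$ to miss the instability in a window $\gamma_*-\gamma\lesssim\Lambda/\ln\rho$. This finite-size statement is an interpretation and is not part of the theorem.

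Two questions remain open. For the polar core we have determined $\gamma_*$ through Eqs. (4) and (14) and bounded it, but we have no closed form. On the threshold $\gamma=\gamma_*$, and on the line $h=h_c$ above it, we have proved linear stability only.
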